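# Poisson limits for symmetric functions of random vectors: a proof by swapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiny and Kleemann proved that the extreme values of a symmetric function, evaluated on all $m$-subsets of an iid sample, converge to a Poisson process under a tail condition and an anti-clustering condition. Their proof combines the Stein–Chen method with Kallenberg's convergence criterion. We give a short proof that uses neither. A swapping rule modifies the sample without changing its law and, with high probability, makes its extreme values *equal* to those of an independent array. The rule is analysed by one symmetry and one union bound.

## 1. Introduction

### The theorem

Fix $m\ge1$ and $-\infty\le v<w\le\infty$, and let $p=p_n\to\infty$. For each $n$, let $X=(X_1,\dots,X_p)$ be a sample of iid random vectors in $\mathbb R^n$, and let $g=g_n:(\mathbb R^n)^m\to(v,w)$ be measurable and symmetric. We usually suppress $n$ from the notation.

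The letters $\alpha,\beta$ denote $m$-element subsets of $\{1,\dots,p\}$, identified with increasing $m$-tuples. There are $N=\binom pm$ of them. Put
$$
X_\alpha=(X_i)_{i\in\alpha},\qquad T_\alpha=g(X_\alpha),\qquad T=g(X_1,\dots,X_m),\qquad M_n=\sum_\alpha\delta_{(\alpha/p,\,T_\alpha)} .
$$
Then $M_n$ is a point process on $S=S_1\times(v,w)$, where $S_1=\{z:0<z_1<\dots<z_m\le1\}$. Point measures on $S$ carry the vague topology.

**Theorem 1** (Heiny and Kleemann [7, Theorem 2.1]). *Let $\mu:(v,w)\to[0,\infty)$ tend to $\infty$ at $v$ and to $0$ at $w$. Suppose that for every $u\in(v,w)$, as $n\to\infty$,*

- **(A1)** $\;N\,\mathbb P(T>u)\to\mu(u)$;
- **(A2)** $\;r_l(u):=\mathbb P\big(T>u,\ g(X_{m-l+1},\dots,X_{2m-l})>u\big)=o(p^{-(2m-l)})$ *for* $l=1,\dots,m-1$.

*Then $M_n$ converges in distribution to the Poisson process $M$ on $S$ with mean measure $\rho\otimes\nu$. Here $\rho$ is $m!$ times Lebesgue measure on $S_1$, and $\nu((a,b])=\mu(a)-\mu(b)$ for continuity points $a<b$ of $\mu$.*

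By (A1), $\mu$ is nonincreasing, so $\nu$ is well defined. We do not assume that $\mu$ is continuous.

### Known proofs

Poisson limits under conditions of this type go back to Silverman and Brown [13]. Barbour and Eagleson [2] treated the number of exceedances by the Stein–Chen method. I know of three routes to Theorem 1 in or from the literature.

1. **The original proof** [7] follows Dabrowski, Dehling, Mikosch and Sharipov [4]. Kallenberg's criterion reduces the theorem to means and void probabilities of finite unions of rectangles. One then solves the Stein equation, imports a bound on the increments of its solution from [2], and estimates two error sums.

2. **General approximation theorems** shorten that text. Examples are those of Arratia, Goldstein and Gordon [1], Chen and Xia [3], and Decreusefond, Schulte and Thäle [5, Theorem 3.1]. The difficulty then lies in the quoted theorem, which is proved by Stein's method.

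3. **The most elementary route** replaces the Stein–Chen step by the inequality for void probabilities of Isaev, Rodionov, Zhang and Zhukovskii [8, Theorem 2.1], which extends one of Dubickas [6]. Its upper and lower bounds are proved by two separate inductions with conditional probabilities. Kallenberg's criterion then gives the passage to point processes.

### What is new

The contribution is the coupling in Lemma 2 and the resulting proof of Theorem 1 at full strength. Error bounds of the same order as in Lemma 2 are known from Stein's method; see [1] for indicator variables. To my knowledge, the construction given here is new.

The construction removes all the dependence at once. It needs no Stein equation, no conditional probabilities, no inclusion–exclusion and no criterion based on void probabilities. What remains is the textbook case of independent points, which we also prove.

The only facts about point processes that we quote are the following [10, Propositions 3.6 and 3.19]. Point processes converge in distribution if and only if their Laplace functionals converge at every continuous, compactly supported $f\ge0$. A Poisson process with mean measure $\eta$ has Laplace functional $\exp(-\int(1-e^{-f})\,d\eta)$.

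The construction has several relatives. Replacing variables one at a time is Lindeberg's idea. Resampling the variables of an event that occurs is the basic step of Moser and Tardos [9]. Sequential couplings with independent events, built from conditional probabilities, appear in Serfling [12] and Riordan [11]. The point here is to resample when the event occurs for *either the old or the new* variables. This symmetric rule preserves the law of the sample exactly.

## 2. The swap

Fix $n$ and a level $u\in(v,w)$. Call an $m$-tuple $y$ of vectors *high* if $g(y)>u$, and let $q=\mathbb P(T>u)$. Write $\alpha\sim\beta$ if $\alpha\ne\beta$ and $\alpha\cap\beta\ne\emptyset$. Put
$$
\Delta=\sum_\alpha\sum_{\beta\sim\alpha}\Big(\mathbb P(T_\alpha>u,\ T_\beta>u)+q^2\Big).
$$
We write $a\vee b=\max(a,b)$.

**Lemma 2.** *One can construct, on one probability space, a sample $\widetilde X$ with the law of $X$ and mutually independent copies $T^*_\alpha$ of $T$ such that, with probability at least $1-\Delta$,*
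$$
g(\widetilde X_\alpha)\vee u=T^*_\alpha\vee u\qquad\text{for all }\alpha. \tag{1}
$$

Thus on the event (1), the two arrays exceed $u$ at the same places and take the same values there.

*Proof.* For each $\alpha$ take a spare $m$-tuple $Y^\alpha$ distributed as $X_\alpha$, with $X$ and all the spares independent. Set $T^*_\alpha=g(Y^\alpha)$.

Start from the sample $X$ and visit each $\alpha$ once, in a fixed order. At the visit to $\alpha$, let $Z$ be the current sample, and let $Z'$ be $Z$ with $Z_\alpha$ replaced by $Y^\alpha$. Apply the following rule.

> **If $Z_\alpha$ or $Z'_\alpha$ is high, swap $Z$ for $Z'$. Otherwise keep $Z$.**

Let $\widetilde X$ be the final sample. Say that $\beta$ is *matched* in a sample $z$ if $g(z_\beta)\vee u=T^*_\beta\vee u$.

**(i) Each visit preserves the law of the sample.** Suppose that $Z$ has the law of $X$. It is a function of $X$ and the earlier spares, so it is independent of $Y^\alpha$. Hence the $p+m$ vectors in $Z$ and $Y^\alpha$ are iid, and $(Z,Z')$ has the same law as $(Z',Z)$. The event $A$ that we swap is symmetric in $Z$ and $Z'$. So the new sample lies in a measurable set $B$ with probability
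$$
\mathbb P(Z'\in B,\,A)+\mathbb P(Z\in B,\,A^c)=\mathbb P(Z\in B,\,A)+\mathbb P(Z\in B,\,A^c)=\mathbb P(X\in B).
$$
By induction, the sample has the law of $X$ at every stage.

**(ii) Just after its visit, $\alpha$ is matched.** If we swap, the tuple at $\alpha$ is $Y^\alpha$. If we do not, then $g(Z_\alpha)\le u$ and $T^*_\alpha\le u$.

**(iii) A visit rarely spoils an earlier match.** Suppose that the visit to $\alpha$ turns a previously visited $\beta$ from matched to unmatched. Then $\beta\sim\alpha$. A swap took place, so $Z_\alpha$ or $Z'_\alpha$ is high. Also $g(Z_\beta)\vee u\ne g(Z'_\beta)\vee u$, so $Z_\beta$ or $Z'_\beta$ is high. Therefore both tuples are high in one of the four pairs
$$
(Z_\alpha,Z_\beta),\qquad(Z'_\alpha,Z'_\beta),\qquad(Z_\alpha,Z'_\beta),\qquad(Z'_\alpha,Z_\beta).
$$
By (i), each of the first two pairs has the law of $(X_\alpha,X_\beta)$. In each of the last two, the tuples use disjoint sets of the $p+m$ iid vectors, so they are independent. Hence the visit to $\alpha$ spoils $\beta$ with probability at most
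$$
2\,\mathbb P(T_\alpha>u,\ T_\beta>u)+2q^2 .
$$

By (ii), (1) can fail only if some visit spoils an earlier match. Each unordered pair $\alpha\sim\beta$ arises once, at the later of its two visits. The union bound gives $\Delta$. ∎

## 3. Proof of Theorem 1

Let $f\ge0$ be continuous with compact support in $S$, and put $\varphi=1-e^{-f}$. We must show that
$$
\mathbb E\,e^{-\int f\,dM_n}\longrightarrow\exp\Big(-\int\varphi\,d(\rho\otimes\nu)\Big). \tag{2}
$$
Choose $u\in(v,w)$ such that $f(z,t)=0$ for all $t\le u$. Take $q$ and $\Delta$ as in Section 2. By (A1), $Nq$ is bounded, so $q=O(p^{-m})$.

**Reduction to independent points.** There are $O(p^{2m-l})$ pairs with $|\alpha\cap\beta|=l$. For each of them $\mathbb P(T_\alpha>u,T_\beta>u)=r_l(u)$, because $g$ is symmetric and the sample is iid. By (A2),
$$
\Delta=\sum_{l=1}^{m-1}O\big(p^{2m-l}\,r_l(u)+p^{-l}\big)\longrightarrow0 .
$$
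On the event (1) we have $f(\alpha/p,g(\widetilde X_\alpha))=f(\alpha/p,T^*_\alpha)$ for all $\alpha$. Since the $T^*_\alpha$ are independent, Lemma 2 gives
$$
\Big|\,\mathbb E\,e^{-\int f\,dM_n}-\prod_\alpha(1-a_\alpha)\Big|\le\Delta,
\qquad\text{where } a_\alpha=\mathbb E\,\varphi(\alpha/p,T). \tag{3}
$$

**The independent case.** This is the classical computation; compare [10, Proposition 3.21]. Since $0\le a_\alpha\le q$,
$$
\Big|\prod_\alpha(1-a_\alpha)-e^{-\sum_\alpha a_\alpha}\Big|\le\sum_\alpha\big|1-a_\alpha-e^{-a_\alpha}\big|\le Nq^2\longrightarrow0 . \tag{4}
$$
With $\nu_n=N\,\mathbb P(T\in\cdot\,)$, we have
$$
\sum_\alpha a_\alpha=\int\psi_n\,d\nu_n,\qquad\text{where }\psi_n(t)=\frac1N\sum_\alpha\varphi(\alpha/p,t).
$$
The function $\varphi$, extended by zero to $[0,1]^m\times(v,w)$, is uniformly continuous, and $N\sim p^m/m!$. So the Riemann sums $\psi_n$ converge uniformly to $\psi(t)=\int\varphi(z,t)\,\rho(dz)$, which is continuous with compact support in $(v,w)$. All these functions vanish for $t\le u$, and $\nu_n((u,w))=Nq$ is bounded. Hence
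$$
\sum_\alpha a_\alpha=\int\psi\,d\nu_n+o(1)\longrightarrow\int\psi\,d\nu=\int\varphi\,d(\rho\otimes\nu). \tag{5}
$$
The limit holds because (A1) gives $\nu_n((a,b])\to\nu((a,b])$ for all continuity points $a<b$ of $\mu$, which is vague convergence of $\nu_n$ to $\nu$.

Together, (3), (4) and (5) give (2). ∎

## 4. Remarks

The proof is complete, and nothing below is needed for it.

**1. A bound for every statistic of the exceedances.** Lemma 2 says that the arrays $(T_\alpha\vee u)_\alpha$ and $(T^*_\alpha\vee u)_\alpha$ are within $\Delta$ in total variation, for every $n$. No continuity argument is needed to apply this to a statistic. For example, the number of exceedances of $u$ is within $\Delta$ of the binomial law with parameters $N$ and $q$. In particular,
$$
\big|\mathbb P(\max_\alpha T_\alpha\le u)-(1-q)^N\big|\le\Delta .
$$
Under (A1) and (A2), this gives $\mathbb P(\max_\alpha T_\alpha\le u)\to e^{-\mu(u)}$ for every $u\in(v,w)$, as in [7, Corollary 2.3].

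**2. Only independence is used in the swap.** Let the $X_i$ be independent elements of arbitrary measurable spaces. Let $\alpha$ range over any finite family of index sets, and let $T_\alpha=g_\alpha(X_\alpha)$ for arbitrary measurable real functions $g_\alpha$. The pair $(Z,Z')$ is still exchangeable, so the same proof applies. Now $T^*_\alpha$ is a copy of $T_\alpha$, and $q^2$ is replaced by $\mathbb P(T_\alpha>u)\,\mathbb P(T_\beta>u)$.

**3. An algebraic version.** The consequence (3) of Lemma 2 can also be checked by a direct calculation, although this does not give the coupling. The calculation carries the inductive idea of [6, 8] from void probabilities over to Laplace functionals, and it gives both bounds at once.

Put $\xi_\alpha=\varphi(\alpha/p,T_\alpha)$, so that $0\le\xi_\alpha\le\mathbf 1\{T_\alpha>u\}$. Fix an order on the sets $\alpha$ and let $P_\alpha=\prod_{\beta<\alpha}(1-\xi_\beta)$. Let $Q_\alpha$ be the same product with the factors $\beta\sim\alpha$ omitted. Then $Q_\alpha$ is independent of $\xi_\alpha$, and $0\le Q_\alpha-P_\alpha\le\sum_{\beta\sim\alpha}\xi_\beta$. Hence
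$$
\big|\mathbb E[(1-\xi_\alpha)P_\alpha]-(1-a_\alpha)\mathbb EP_\alpha\big|
=\big|\mathbb E[(\xi_\alpha-a_\alpha)(Q_\alpha-P_\alpha)]\big|
\le\sum_{\beta\sim\alpha}\big(\mathbb E[\xi_\alpha\xi_\beta]+a_\alpha a_\beta\big).
$$
Since $0\le1-a_\alpha\le1$, iterating over $\alpha$ gives (3).

## References

1. R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* 17 (1989), 9–25.
2. A. D. Barbour and G. K. Eagleson, Poisson convergence for dissociated statistics. *J. Roy. Statist. Soc. Ser. B* 46 (1984), 397–402.
3. L. H. Y. Chen and A. Xia, Stein's method, Palm theory and Poisson process approximation. *Ann. Probab.* 32 (2004), 2545–2569.
4. A. R. Dabrowski, H. G. Dehling, T. Mikosch and O. Sharipov, Poisson limits for U-statistics. *Stochastic Process. Appl.* 99 (2002), 137–157.
5. L. Decreusefond, M. Schulte and C. Thäle, Functional Poisson approximation in Kantorovich–Rubinstein distance with applications to U-statistics and stochastic geometry. *Ann. Probab.* 44 (2016), 2147–2197.
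6. A. Dubickas, An estimate for the probability of dependent events. *Statist. Probab. Lett.* 78 (2008), 2839–2843.
7. J. Heiny and C. Kleemann, Point process convergence for symmetric functions of high-dimensional random vectors. arXiv:2303.15804.
8. M. Isaev, I. Rodionov, R.-R. Zhang and M. Zhukovskii, Extremal independence in discrete random systems. arXiv:2105.04917.
9. R. A. Moser and G. Tardos, A constructive proof of the general Lovász local lemma. *J. ACM* 57 (2010), Article 11.
10. S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes*. Springer, 1987.
11. O. Riordan, Random cliques in random graphs and sharp thresholds for $F$-factors. arXiv:1802.01948.
12. R. J. Serfling, A general Poisson approximation theorem. *Ann. Probab.* 3 (1975), 726–731.
13. B. Silverman and T. Brown, Short distances, flat triangles and Poisson limits. *J. Appl. Probab.* 15 (1978), 815–825.
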